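\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\La}{\mathcal{L}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ku}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}

\title[The exact range of the Kolyvagin--Fl\'orez law]{The exact range of the Kolyvagin--Fl\'orez reciprocity law for higher local fields}
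\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Kummer pairing of a formal module over a $d$-dimensional local field is given by a multidimensional derivation, the formal logarithm and the generalized trace. For $d\geq 2$ the answer is a necessary and sufficient condition on Hodge--Tate periods. It locates the least torsion level at which the reciprocity law of Kolyvagin and Fl\'orez holds, and also the exact radius of validity of formulae of Sen type. We give the derivation in closed form. The prime $p=2$ is allowed, as are formal modules of any dimension defined over the higher local field itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Artin and Hasse \cite{AH} and Iwasawa \cite{Iw} expressed the Hilbert symbol of $\Qp(\zeta_{p^n})$ as the trace of a logarithm times a logarithmic derivative. Such an expression does not hold for all pairs of arguments, and the later literature restricts one argument or the other.

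One line of work leaves the second argument free and requires the first to be a norm from a field with many torsion points. Wiles \cite{Wi} did this for Lubin--Tate groups, and Kolyvagin \cite{Ko} for one-dimensional formal groups of finite height. Fl\'orez carried Kolyvagin's theorem over to higher local fields (\cite{Fl1}, Theorem 5.3.1) and refined it for Lubin--Tate groups in \cite{Fl2}.

The other line leaves the first argument free and requires the second to be small. It begins with Sen \cite{Sen}. His formula was extended to Lubin--Tate groups by Destrempes \cite{De}, to $p$-divisible groups by Benois \cite{Be}, and to higher local fields by Kurihara \cite{Ku} and Fukaya \cite{Fu}. See \cite{Vo} for a survey, which also covers the residue formulae of Br\"uckner--Vostokov type.

These theorems give sufficient conditions. In this article we find a condition which, for higher local fields, is both necessary and sufficient, and which covers the two lines at once.

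\subsection{Description of the results}
Let $S\subset K$ be finite extensions of $\Qp$. Let $\pi$ be a uniformizer of $S$ and $q$ the order of its residue field, and normalize the valuation by $v(\pi)=1$. For this description we adopt the setting of \cite{Fl1}: $F$ is a one-dimensional formal $\OO_S$-module of height $h$ over $\OO_K$, with logarithm $l$ and $\pi^n$-torsion $\kappa_n$. Let $\La\supset K(\kappa_n)$ be a $d$-dimensional local field, put $\La_t=\La(\kappa_t)$, and let $\Ma/\La$ be a finite extension with local uniformizers $T_1,\dots,T_d$.

The reciprocity laws in question have the shape
\begin{equation}\label{shape}
\big(N_{\Ma/\La}\alpha,\,x\big)^i_{\La,n}=\TT_{\Ma/S}\Big(\frac{w_i}{\Delta}\,J(\alpha)\,l(x)\Big),
\qquad
J(\alpha)=\frac{T_1\cdots T_d}{a_1\cdots a_d}\det\Big[\frac{\partial a_k}{\partial T_j}\Big].
\end{equation}
Here $\alpha=\{a_1,\dots,a_d\}\in K_d(\Ma)$, the left side is the $i$th coordinate of the Kummer pairing, $\TT_{\Ma/S}$ is the generalized trace, and $\Delta$ is a fixed normalizing factor. Choosing $w_i\in\Ma$ amounts to choosing a $d$-dimensional derivation.

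Fix a positive $r\in v(\La^\times)$ and let $\lambda(r)$ be the least valuation of $l$ on the disc $v(X)\geq r$. The smallest $r$ corresponds to imposing no condition on $x$. In \S\ref{sec-omega} we define normalized Hodge--Tate periods $P_1,\dots,P_h$, and a real number $\beta(\Ma)$ which measures how well they can be approximated in $\Ma$.

\begin{theorem*}[Thm \ref{numerical}]
Let $d\geq2$. There exist $w_1,\dots,w_h\in\Ma$ such that \eqref{shape} holds for all $\alpha$ and all $x\in\La$ with $v(x)\geq r$ if and only if
\[
\lambda(r)+\beta(\Ma)>n .
\]
In that case the approximations to the $P_i$ serve as the $w_i$.
\end{theorem*}

For $d=1$ the condition is still sufficient, but it is not necessary (Remark \ref{d1}).

The next result makes the formula explicit. Let $r_F$ be the largest valuation of a nonzero torsion point of $F$. Let $F_0$ be the twisted Lubin--Tate module whose Tate module is the determinant of that of $F$. Write $l_0$ for its logarithm and $\xi_t\in K(\kappa_t)$ for a generator of its $\pi^t$-torsion.

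\begin{theorem*}[Thm \ref{main}]
Let $d\geq1$ and $\Ma\supset\La_t$, where $t\geq n$ and
\[
t\ \geq\ n+r_F+\frac1{q-1}-\lambda(r).
\]
Then \eqref{shape} holds for all $\alpha$ and all $x\in\La$ with $v(x)\geq r$, with
\[
\frac{w_i}{\Delta}=-\frac{1}{\pi^t\,l_0'(\xi_t)\,T_d\,\frac{\partial \xi_t}{\partial T_d}}\ \sum_{0\neq u\in\kappa_t}\frac{[u^i]_{F_0}(\xi_t)}{u\,l'(u)} .
\]
Here $u^i\in\OO_S/\pi^t$ is the $i$th coordinate of $u$.
\end{theorem*}

Together these determine the least level. We state the outcome when $K/S$ is unramified.

\begin{theorem*}[Cor \ref{unram}]
Let $d\geq 2$ and let $K/S$ be unramified. Put $e=e(\La/S)$ and
\[
j=1+\Big\lfloor\log_{q^h}\frac{e}{q^h-1}\Big\rfloor .
\]
A formula \eqref{shape} valid for all $\alpha$ and all $x\in F(\mm_\La)$ exists if $\Ma\supset\La_{n+j+1}$, and does not exist unless $\Ma\supset\La_{n+j}$.
\end{theorem*}

The first theorem decides between the two levels, and both occur (Remark \ref{both}).

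Let us compare with earlier work. The level in \cite{Fl1} exceeds $2n+2\varrho\log_p(\varrho e/(p-1))$, where $\varrho=e(S/\Qp)$. The derivation there also involves a constant $\overline c_{\beta:i}$ that is defined through values of the pairing; the finite sum above takes its place. For Lubin--Tate groups the second theorem gives the formula of \cite{Fl2} for all $\alpha\in K_d(\La_t)$, not only for universal norms.

With $\Ma=\La$ and $t=n$ we get a formula of Sen type for $v(x)\geq r_F+1/(q-1)$. This bound is at most $2/(q-1)$, which \cite{Fl2} obtains for Lubin--Tate groups over the standard field generated by $\kappa_n$. The general theorem of \cite{Fu}, as reported in \cite{Fl2}, needs $v(x)>2\varrho/(p-1)$. Applied to a $p$-power multiple of $x$, that theorem yields a level with the same rate of growth as ours. What is added here is the exact threshold, the converse, and the closed form.

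The body of the paper allows $F$ to have any dimension and to be defined over $\OO_\La$. In that generality Theorem \ref{criterion} describes all the $w_i$ for which \eqref{shape} holds, and the closed form holds provided $\Ma$ also contains a Lubin--Tate torsion point of level $t$.

Computing the pairing as a cup product in the Galois cohomology of a completed algebraic closure is Sen's idea \cite{Sen}, and the role of the logarithm of the cyclotomic character is as in \cite{KaL}. The use of periods in these formulae is due to Benois \cite{Be}. For $d=1$ the element $\omega$ of \S\ref{sec-omega} appears, inverted, in \cite{AHB}. Our converse rests on the imperfection of the residue field, through Lemma \ref{rigid}.

Section \ref{sec2} recalls the Kummer pairing and the characters of $F$. Section \ref{sec3} proves a reciprocity law which involves no formal group. The criterion is deduced in Section \ref{sec4}, and the explicit formulae in Section \ref{sec5}. Three auxiliary proofs are placed in the Appendix.

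\subsection{Notation}\label{notation}
The prime $p$ is arbitrary. We keep $S,\pi,q,v$ as above and set
\[
\nu=v(p)/(p-1),\qquad r_0=1/(q-1).
\]
Write $\OO_S=\Zp[c_0]$, let $m(X)$ be the minimal polynomial of $c_0$, and put $s_0=1/m'(c_0)$. This generates the inverse different of $S/\Qp$.

From now on $\La\supset S$ is a $d$-dimensional local field of mixed characteristic, $\Ma/\La$ is finite, and $G_\Ma$ is its absolute Galois group. Let $\CC$ be the completion of $\overline\La$ and $\mm$ its maximal ideal. Put
\[
\Ua=1+\mm,\qquad \bb=\{y\in\CC:v(y)>\nu\}.
\]
The logarithm maps $\Ua$ onto $\CC$ with kernel $\mu_{p^\infty}$, and $1+\bb$ isomorphically onto $\bb$. Fix an isomorphism $\zeta:\Qp/\Zp\to\mu_{p^\infty}$ and use it to trivialize all Tate twists. Let $\chi$ be the cyclotomic character. The Galois action on $\CC(-1)$ and on $\Ua(-1)$ is written with a star:
\[
\sigma*y=\chi(\sigma)^{-1}\sigma(y),\qquad \sigma*Z=\sigma(Z)^{1/\chi(\sigma)}.
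\]
For $a\in\Ma^\times$, a compatible choice of $p$-power roots gives a Kummer cocycle $\ku a:G_\Ma\to\Zp(1)$.

Fix local uniformizers $T_1,\dots,T_d$ of $\Ma$, with $T_d$ a prime element. Then $\Ma$ is finite over $\Qa=\Qp\{\{T_1\}\}\cdots\{\{T_{d-1}\}\}$, and totally ramified over $\Ma_0=W(\mathbb F)\otimes_{\Zp}\Qa$, where $\mathbb F$ is the last residue field (\cite{Inv}, Part I, \S1). Let $E(X)$ be the Eisenstein polynomial of $T_d$ over $\Ma_0$. On $\OO_{\Ma_0}[X]$ let $\partial_j=T_j\,\partial/\partial T_j$ for $j<d$, acting on coefficients, and let $\partial_d=X\,d/dX$. Put
\[
b_j=(\partial_jE)(T_d),\qquad \Delta=s_0b_d ,
\]
and let $\delta$ be one of the $b_j$ of least valuation. Note that $v(\delta)>0$.

Write $a\in\Ma^\times$ as $T_d^kA(T_d)$, where $A\in\OO_{\Ma_0}[X]$ and $A(T_d)$ is a unit. Define $\partial_j\log a=(\partial_jA)(T_d)/A(T_d)$, with $k$ added when $j=d$. For a symbol $\alpha=\{a_1,\dots,a_d\}$ put $J(\alpha)=\det[\partial_j\log a_k]\in\OO_\Ma$. It depends on the polynomials chosen, but only modulo $\delta$.

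Let $\TT:\Ma\to\Qp$ be $\Tr_{\Ma/\Qa}$ followed by the constant term. The generalized trace $\TT_{\Ma/S}$ is the $S$-linear map with $\Tr_{S/\Qp}\circ\TT_{\Ma/S}=\TT$. Since $E'(T_d)$ generates the different of $\Ma/\Ma_0$, we have for $y\in\Ma$
\begin{equation}\label{dual}
\TT(y\,\OO_\Ma/b_d)\subset\Zp\iff v(y)>0 .
\end{equation}

The valuation of a vector is the least valuation of its entries. For rational $r>0$ let $\DD_r=\{x\in\CC^g:v(x)\geq r\}$, and let $\DD_r(\Ma)=\DD_r\cap\Ma^g$. For $A=\sum A_kX^k$ in $g$ variables put $v_r(A)=\inf\,(v(A_k)+|k|r)$. The series \emph{converges on} $\DD_r$ if $v(A_k)+|k|r\to\infty$.

\section{The Kummer pairing}\label{sec2}

\subsection{Higher local class field theory}\label{cft}
We use the following results of Kato (\cite{Ka}; see also \cite{Inv}, Part I, \S5). There is an isomorphism $\inv:H^{d+1}(\Ma,\Qp/\Zp(d))\to\Qp/\Zp$, and the reciprocity map $\Upsilon_\Ma:K_d(\Ma)\to G_\Ma^{ab}$ satisfies
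\begin{equation}\label{kato}
\psi\big(\Upsilon_\Ma\{a_1,\dots,a_d\}\big)=\inv\big(\psi\cup\ku{a_1}\cup\dots\cup\ku{a_d}\big)
\end{equation}
for $\psi\in H^1(\Ma,\Qp/\Zp)$. The map $\Upsilon_\Ma$ has dense image, is compatible with isomorphisms of fields, and turns the norm into restriction of automorphisms. Its sign is fixed by asking that $\Upsilon_\Ma\{T_1,\dots,T_d\}$ induce the arithmetic Frobenius of $\overline{\mathbb F}/\mathbb F$.

The only value of the reciprocity map that we need is given by the following formula of Artin--Hasse type. Such formulae are known for odd $p$ (see \cite{Fl2}). A proof for all $p$ is in \S\ref{appAH}.

\begin{prop}\label{AH}
If $y\in\Ma\cap\bb$, then
\[
\log\chi\big(\Upsilon_\Ma\{T_1,\dots,T_{d-1},\exp y\}\big)=-\TT(y).
\]
\end{prop}

\subsection{The pairing}
Let $F$ be a formal $\OO_S$-module of dimension $g$ and finite height over $\OO_\La$. Thus $[c]_F(X)\equiv cX$ modulo degree $2$ for $c\in\OO_S$, and $f=[\pi]_F$ is an isogeny. Its logarithm $l$ is a column vector, and we put $\lambda(r)=v_r(l)$. Let $\kappa$ be the Tate module, with $\OO_S$-basis $e^1,\dots,e^h$. We identify the torsion of $F$ with $\kappa_\infty=\kappa[1/p]/\kappa$, so that the $\pi^{-t}e^i$ form a basis of $\kappa_t$. The disc $\DD_r$ is a submodule of $F(\mm)$, and we put $H_r=\DD_r\cap\kappa_\infty$.

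Fix $n\geq1$ and assume that $\kappa_n$ is rational over $\La$. For $\alpha\in K_d(\Ma)$ and $x\in F(\mm_\Ma)$, choose $z$ with $f^{(n)}(z)=x$ and set
\[
(\alpha,x)_{\Ma,n}=\Upsilon_\Ma(\alpha)(z)\ominus_Fz\in\kappa_n .
\]
If $x\in F(\mm_\La)$, this equals $(N_{\Ma/\La}\alpha,x)_{\La,n}$. The precise meaning of \eqref{shape} is as follows.

\begin{defin}\label{represents}
A row vector $w\in\Ma^g$ \emph{represents the $i$th coordinate} on a subset of $F(\mm_\Ma)$ if
\begin{equation}\label{rep}
(\alpha,x)^i_{\Ma,n}\equiv\TT_{\Ma/S}\big(J(\alpha)\,w\,l(x)/\Delta\big)\pmod{\pi^n\OO_S}
\end{equation}
for every $x$ in that subset, every symbol $\alpha$, and every choice of the polynomials defining $J(\alpha)$.
\end{defin}

\subsection{Characters of the formal module}\label{characters}
Let $\kappa^\vee=\operatorname{Hom}_{\Zp}(\kappa,\Zp)$. This is the Pontryagin dual of $\kappa_\infty$. It has the $\OO_S$-basis $\phi_1,\dots,\phi_h$ given by $\phi_i(\sum c_ke^k)=\Tr_{S/\Qp}(s_0c_i)$.

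By Cartier duality (\cite{Ta}, \S4), each $\phi\in\kappa^\vee$ defines a unique homomorphism $\eta_\phi:F\to\widehat{\mathbb G}_m$ over $\OO_\CC$ with $\eta_\phi(u)=\zeta(\phi(u))$ for $u\in\kappa_\infty$. As a power series with constant term $1$,
\[
\eta_\phi(X)=\exp\big(\Omega_\phi\,l(X)\big),
\]
where $\Omega_\phi\in\OO_\CC^g$ is a row vector, the Hodge--Tate period. The map $\phi\mapsto\Omega_\phi$ is $\OO_S$-linear.

For $\sigma\in G_\Ma$ we can write $\phi\circ\sigma^{-1}=\phi+\pi^n\phi_\sigma$ with $\phi_\sigma\in\kappa^\vee$, because $\sigma$ fixes $\kappa_n$. By uniqueness, applying $\sigma$ to the coefficients of $\eta_\phi$ gives $\eta_{\chi(\sigma)\phi\circ\sigma^{-1}}$. Hence, if $f^{(n)}(z)=x\in F(\mm_\Ma)$,
\begin{equation}\label{twist}
\sigma*\Omega_\phi=\Omega_\phi+\pi^n\Omega_{\phi_\sigma},\qquad
\frac{\sigma*\eta_\phi(z)}{\eta_\phi(z)}=\eta_\phi(\sigma z\ominus_Fz)\ \eta_{\phi_\sigma}(x).
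\end{equation}

For any row vector $W\in\CC^g$ put $Y_W(X)=\exp(W\,l(X))$.

\begin{lemma}\label{exps}
Let $r>0$ be rational.
\begin{enumerate}
\item If $v_r(Wl)>\nu$, then $Y_W$ converges on $\DD_r$ and takes values in $1+\bb$.
\item If $Y_W$ converges on $\DD_r$, then $v_r(Y_W-1)>0$, and $Y_W:\DD_r\to\Ua$ is a homomorphism with $\log Y_W(x)=Wl(x)$.
\item Let $g=1$. If $Y_W$ converges on $\DD_r$ and is trivial on $H_r$, then $v_r(Wl)>\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. By (1), some $p$-power of $Y_W$ is congruent to $1$ for $v_r$. Since $v_r$ is a valuation on convergent series, with residue characteristic $p$, so is $Y_W$. This gives (2).

In (3) we may assume $W\neq0$. The image of $\DD_r$ under $Y_W$ is the disc $v(Z-1)\geq v_r(Y_W-1)$. If it contained $\zeta(1/p)=Y_W(x)$, then $l(x)=0$, so $x\in H_r$, contrary to the hypothesis. Hence $v_r(Y_W-1)>\nu$, and we take logarithms.
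\end{proof}

For $g=1$ let $r_F$ be the largest valuation of a nonzero torsion point. The zeros of $l$ are the torsion points, so $\lambda(r)=r$ for $r\geq r_F$. For $g>1$ we put $r_F=r_0$. Valuations of one-dimensional Hodge--Tate periods are studied in detail in \cite{Fa}; we only need the following.

\begin{lemma}\label{valOmega}
If $g=1$, then $\min_iv(\Omega_{\phi_i})=\nu-r_F$.
\end{lemma}

\begin{proof}
Lemma \ref{exps}(3) gives $v(\Omega_\phi)>\nu-r$ for all $\phi$ and all $r>r_F$. Some $\eta_\phi$ is nontrivial on $H_{r_F}$, and for it Lemma \ref{exps}(1) gives $v(\Omega_\phi)\leq\nu-r_F$.
\end{proof}

\section{Multidimensional derivations and periods}\label{sec3}

\subsection{The period of the field $\Ma$}\label{sec-omega}
Let $\theta:A_{\inf}=W(\OO_\CC^\flat)\to\OO_\CC$ be Fontaine's map. Put $\mathbb A=A_{\inf}/(\ker\theta)^2$ and $I=\ker(\mathbb A\to\OO_\CC)$. Let $\epsilon=(\zeta(p^{-k}))_{k\geq0}$ and $\iota=[\epsilon]-1\in I$.

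Recall that an element of $\ker\theta$ generates this ideal when its reduction in $\OO_\CC^\flat$ has valuation $v(p)$, and that $([\epsilon]-1)/([\epsilon^{1/p}]-1)$ is such an element (\cite{BMS}, \S3.2). So $\mathbb A$ is $p$-adically complete and torsion free, and
\[
I=\{y\,\iota:v(y)\geq-\nu\}\subset\CC\,\iota=\CC(1).
\]

Let $T_j^\flat$ be the system of roots defining $\ku{T_j}$. The residues of $T_1,\dots,T_{d-1}$ form a $p$-basis, so $\OO_{\Ma_0}/p^k$ is formally \'etale over $(\Z/p^k)[T_1,\dots,T_{d-1}]$. Hence the inclusion $\OO_{\Ma_0}\subset\OO_\CC$ lifts uniquely to a ring homomorphism $s:\OO_{\Ma_0}\to\mathbb A$ with $s(T_j)=[T_j^\flat]$. For $A\in\OO_{\Ma_0}[X]$, let $\widetilde A\in\mathbb A$ be obtained by applying $s$ to the coefficients and substituting $[T_d^\flat]$ for $X$. As $E$ is Eisenstein, $\widetilde E$ generates $I$. Define $\omega\in\CC$ by
\[
\widetilde E=\omega\,\iota,\qquad\text{so that }v(\omega)=-\nu .
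\]

\begin{lemma}\label{cocycles}
\begin{enumerate}
\item For $\sigma\in G_\Ma$ we have $\chi(\sigma)\sigma(\omega)-\omega=\sum_jb_j\ku{T_j}(\sigma)$.
\item For $a\in\Ma^\times$, the cocycle $\ku a-\sum_j(\partial_j\log a)\ku{T_j}$ is the coboundary in $\CC(1)$ of an element of $\omega\OO_\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $A\mapsto\sigma\widetilde A-\widetilde A$ is a derivation $\OO_{\Ma_0}[X]\to I$, since $I^2=0$. Such a derivation is determined by its values on $T_1,\dots,T_{d-1},X$, and $\sigma[T_j^\flat]-[T_j^\flat]=T_j\ku{T_j}(\sigma)\iota$. Therefore
\[
\sigma\widetilde A-\widetilde A=\sum_j(\partial_jA)(T_d)\,\ku{T_j}(\sigma)\,\iota .
\]
Taking $A=E$ gives (1). For (2) we may assume that $a=A(T_d)$ is a unit. Then $[a^\flat]=\widetilde A\,(1+\gamma\iota)$ with $\gamma\in\omega\OO_\CC$. Apply $\sigma$ to this equation and divide by the original one.
\end{proof}

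Write $\chi(\sigma)\sigma(\omega)/\omega=1+z_\sigma$. By the lemma,
\begin{equation}\label{almost}
v(z_\sigma)\geq v(\delta)+\nu,\qquad v\big(\sigma*\omega^{-1}-\omega^{-1}\big)\geq v(\delta)+2\nu .
\end{equation}

\begin{defin}\label{beta}
The \emph{normalized periods} of $F$ are the vectors $P_i=\omega\,\Omega_{\phi_i}$. We put
\[
\beta(\Ma)=\sup_{w_1,\dots,w_h\in\Ma^g}\ \min_i\ \min\big\{v(P_i-w_i),\ v(\delta w_i)\big\}.
\]
\end{defin}

Everything below holds for any choice of the $T_j^\flat$. If $g=1$, Lemma \ref{valOmega} gives $\min_iv(P_i)=-r_F$, and so
\begin{equation}\label{betaup}
\beta(\Ma)\leq v(\delta)-r_F .
\end{equation}

\subsection{A reciprocity law without formal groups}
Consider the exact sequence of discrete $G_\Ma$-modules
\[
0\to\mu_{p^\infty}\to\Ua/(1+\bb)\xrightarrow{\ \log\ }\CC/\bb\to0 ,
\]
and write $\mathfrak d$ for the connecting maps of its twists. Let $y\in\Ma$ with $v(\delta y)>0$. By \eqref{almost}, $y/\omega$ defines a class $[y]\in H^0(\Ma,(\CC/\bb)(-1))$. Put $\psi_y=\mathfrak d[y]\in H^1(\Ma,\Qp/\Zp)$. Concretely, if $Z\in\Ua$ and $\log Z=y/\omega$, then
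\begin{equation}\label{psi}
(\sigma*Z)/Z\equiv\zeta(\psi_y(\sigma))\pmod{1+\bb}.
\end{equation}

\begin{prop}\label{universal}
If $y\in\Ma$ and $v(\delta y)>0$, then for every symbol $\alpha$ and every choice of $J(\alpha)$,
\[
\psi_y(\Upsilon_\Ma(\alpha))\equiv\TT\big(y\,J(\alpha)/b_d\big)\pmod{\Zp}.
\]
\end{prop}

\begin{proof}
By \eqref{kato} the left side is $\inv\mathfrak d\big([y]\cup\ku{a_1}\cup\dots\cup\ku{a_d}\big)$.

\emph{Reduction to the symbol $\{T_1,\dots,T_d\}$.} By \eqref{almost},
\[
v\big(\sigma*(y/\omega)-y/\omega\big)>2\nu ,
\]
which is more than invariance modulo $\bb$ requires. This has two consequences. First, if $\gamma\in\omega\OO_\CC$, then $(y/\omega)(\chi(\sigma)\sigma\gamma-\gamma)$ is congruent modulo $\bb$ to the coboundary of $y\gamma/\omega$. So Lemma \ref{cocycles}(2) gives
\[
[y]\cup\ku a=\sum_j[y\,\partial_j\log a]\cup\ku{T_j}.
\]
Second, $y/2\omega$ is also invariant modulo $\bb$. Since $2\ku{T_j}\cup\ku{T_j}=0$, we get $[y]\cup\ku{T_j}\cup\ku{T_j}=0$, even for $p=2$. Both statements hold for all elements of $y\OO_\Ma$. Applying them repeatedly, with anticommutativity, gives
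\[
[y]\cup\ku{a_1}\cup\dots\cup\ku{a_d}=[yJ(\alpha)]\cup\ku{T_1}\cup\dots\cup\ku{T_d}.
\]
We may therefore assume that $\alpha=\{T_1,\dots,T_d\}$ and $J(\alpha)=1$.

\emph{Passage to $\log\chi$.} Let $\delta=b_j$. By Lemma \ref{cocycles}(1), the class $\sum_k[yb_k/b_j]\cup\ku{T_k}$ is represented by $\sigma\mapsto(y/b_j)z_\sigma$. For $k\geq2$ we have $v(z_\sigma^k/k)\geq2v(\delta)+\nu$. Hence this cocycle is congruent to $(y/b_j)\log(1+z_\sigma)$ modulo $\bb$.

Next, $(\sigma\omega/\omega)^{p-1}\in\Ua$ for all $\sigma$. Choose an element of $\omega\,\Ua$ which is algebraic over $\Ma$, say of degree $N$ and norm $a$. Then $(\omega^N/a)^{p-1}\in\Ua$. Let $\ell$ be its logarithm divided by $N(p-1)$. Then
\[
\log(1+z_\sigma)=\log\chi(\sigma)+\sigma\ell-\ell .
\]
Thus $\sum_k[yb_k/b_j]\cup\ku{T_k}=(y/b_j)\log\chi$ in $H^1(\Ma,\CC/\bb)$.

Let $\Theta_j$ be the cup product of the $\ku{T_k}$ with $k\neq j$, in increasing order. Multiply the last identity by $\Theta_j$. The terms with $k\neq j$ vanish, and we find
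\[
[y]\cup\ku{T_1}\cup\dots\cup\ku{T_d}=(-1)^{j-1}\frac{y}{b_j}\log\chi\cup\Theta_j=(-1)^{d-1}\frac{y}{b_d}\log\chi\cup\Theta_d .
\]
The second equality already holds in the continuous cohomology of $\CC(d-1)$, because $\sum b_k\ku{T_k}=0$ in $H^1(\Ma,\CC(1))$.

\emph{Conclusion.} For large $k$ we have $\mathfrak d(y/b_d)=p^{-k}\ku{\exp(p^ky/b_d)}$. Moving this class past the $d$ classes of degree one in $\log\chi\cup\Theta_d$ gives a sign $(-1)^d$. By \eqref{kato},
\[
\psi_y(\Upsilon_\Ma(\alpha))=-p^{-k}\log\chi\big(\Upsilon_\Ma\{T_1,\dots,T_{d-1},\exp(p^ky/b_d)\}\big).
\]
This is $\TT(y/b_d)$ by Proposition \ref{AH}.
\end{proof}

\section{The criterion}\label{sec4}

From here on $r$ is a positive element of $v(\La^\times)$.

\subsection{Two lemmas}

\begin{lemma}\label{translate}
Let $w\in\Ma^g$ and $x=f^{(n)}(z)\in F(\mm_\Ma)$ satisfy $v(\delta\,w\,l(x))>n$. Then \eqref{rep} holds for this $x$ and all $\alpha$ if and only if
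\begin{equation}\label{chars}
\eta_{c\phi_i}(\sigma z\ominus_Fz)=\zeta\big(\psi_{y}(\sigma)\big),\qquad y=c\,w\,l(x)/\pi^n,
\end{equation}
for all $c\in\OO_S$ and $\sigma\in G_\Ma$.
\end{lemma}

\begin{proof}
Both sides of \eqref{chars} are continuous characters of $G_\Ma$, so it is enough to compare them at $\sigma=\Upsilon_\Ma(\alpha)$. There each has the form $\zeta(\Tr_{S/\Qp}(s_0cu/\pi^n))$. On the left, $u$ is the left side of \eqref{rep}. On the right, by Proposition \ref{universal}, $u$ is the right side of \eqref{rep}. Since $s_0$ generates the inverse different, the values agree for all $c$ exactly when \eqref{rep} holds.
\end{proof}

The next lemma is where $d\geq2$ is essential. It is proved in \S\ref{appRigid}. We write $\Na\langle X\rangle$ for the Tate algebra in $g$ variables.

\begin{lemma}\label{rigid}
Let $d\geq2$, and let $\Na$ be a finite extension of $\La$ containing $\mu_{p^k}$. Let $G\in\OO_\Na\langle X\rangle$ satisfy $G(0)=1$ and $G\equiv1\pmod{\mm_\Na}$. Suppose that $G(x)$ is a $p^k$th power in $\Na$ for every $x\in\OO_\La^g$. Then the formal root $G^{1/p^k}$ with constant term $1$ lies in $\Na\langle X\rangle$.
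\end{lemma}

\subsection{Formal modules of any dimension}

\begin{thm}\label{criterion}
Let $w\in\Ma^g$ and $1\leq i\leq h$. Consider the conditions:
\begin{enumerate}
\item[(a)] $v_r(\delta\,w\,l)>n$, and for every $c\in\OO_S$ the series
\[
\exp\Big(\frac{c\,(P_i-w)\,l(X)}{\pi^n\omega}\Big)
\]
converges on $\DD_r$;
\item[(b)] $w$ represents the $i$th coordinate on $\DD_r(\Ma)$;
\item[(c)] $w$ represents the $i$th coordinate on $\DD_r(\La)$.
\end{enumerate}
Then \textup{(a)} $\Rightarrow$ \textup{(b)} $\Rightarrow$ \textup{(c)}. If $d\geq2$, the three conditions are equivalent.
\end{thm}

\begin{proof}
For $c\in\OO_S$ put $\phi=c\phi_i$, $b=cw/\pi^n$ and $W=\Omega_\phi/\pi^n-b/\omega$. The series in (a) is $Y_W$.

Assume (a), and let $x=f^{(n)}(z)\in\DD_r(\Ma)$. Put $Z=\eta_\phi(z)/Y_W(x)\in\Ua$. Since $l(z)=l(x)/\pi^n$, we have $\log Z=b\,l(x)/\omega$. By \eqref{twist},
\[
\sigma*W=W+\Omega_{\phi_\sigma}+W_\sigma,\qquad W_\sigma=-b\,(\sigma*\omega^{-1}-\omega^{-1}),
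\]
and $v_r(W_\sigma l)>\nu$ by \eqref{almost}. Lemma \ref{exps} now gives
\[
\sigma*\big(Y_W(x)\big)=Y_{\sigma*W}(x)\equiv Y_W(x)\,\eta_{\phi_\sigma}(x)\pmod{1+\bb}.
\]
The factor $\eta_{\phi_\sigma}(x)$ also occurs in \eqref{twist}, so it cancels in the quotient:
\[
(\sigma*Z)/Z\equiv\eta_\phi(\sigma z\ominus_Fz)\pmod{1+\bb}.
\]
By \eqref{psi} this is \eqref{chars}. So (b) holds, and (c) is a special case of (b).

Now assume (c) and $d\geq2$. Let $\delta=b_j$. Take for $\alpha$ the symbol $\{T_1,\dots,T_d\}$ with its $j$th entry replaced by $1$, and represent that entry by the polynomial $1+AE$. Then $\alpha$ is trivial, while $J(\alpha)=A(T_d)\delta$ is an arbitrary element of $\delta\OO_\Ma$. From \eqref{rep} and \eqref{dual} we get $v(\delta wl(x))>n$ for all $x\in\DD_r(\La)$. The residue field of $\La$ is infinite, so $v_r(\delta wl)>n$. In particular \eqref{chars} holds on $\DD_r(\La)$.

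It remains to show that $Y_W$ converges. Choose $W'\in\overline\La{}^{\,g}$ with $v_r((W'-W)l)>\nu$. Then choose $k$ with
\[
v_r(p^kW'l)>\nu,\qquad v_r(\pi^kl)>\nu .
\]
Put $\Na=\Ma(W',\mu_{p^k},\kappa_{n+k})$ and $G=Y_{p^kW'}$. These do not depend on $x$.

Let $x=f^{(n)}(z)\in\DD_r(\La)$. Choose $Z\in\Ua$ with $\log Z=b\,l(x)/\omega$, and set
\[
V=\eta_\phi(z)\,Z^{-1}\,Y_{W'-W}(x).
\]
Then $\log V=W'l(x)$. After multiplying $Z$ by a root of unity, we have $V^{p^k}=G(x)\in1+\bb$.

Let $\sigma\in G_\Na$. By \eqref{twist}, \eqref{psi} and \eqref{chars}, we have $(\sigma*V)/V\equiv\eta_{\phi_\sigma}(x)$ modulo $1+\bb$. Since $\phi_\sigma\in\pi^k\kappa^\vee$, this value lies in $1+\bb$. Since $\chi(\sigma)\equiv1\pmod{p^k}$, also $\sigma*V\equiv\sigma V$ modulo $1+\bb$. Thus
\[
\sigma V/V\in\mu_{p^k}\cap(1+\bb)=\{1\}.
\]
So $G(x)$ is a $p^k$th power in $\Na$ for every $x\in\DD_r(\La)$. Apply Lemma \ref{rigid} to $G(\varpi X)$, where $\varpi\in\La$ has valuation $r$. It shows that $Y_{W'}$ converges on $\DD_r$, and hence so does $Y_W=Y_{W'}Y_{W-W'}$.
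\end{proof}

\subsection{The numerical form}

\begin{thm}\label{numerical}
\begin{enumerate}
\item Let $d$ and $g$ be arbitrary. If $w_i\in\Ma^g$ satisfies
\begin{equation}\label{approx}
v(P_i-w_i)>n-\lambda(r),\qquad v(\delta w_i)>n-\lambda(r),
\end{equation}
then $w_i$ represents the $i$th coordinate on $\DD_r(\Ma)$. Such vectors exist for all $i$ exactly when $\lambda(r)+\beta(\Ma)>n$.
\item Let $d\geq2$ and $g=1$. If every coordinate can be represented on $\DD_r(\La)$, then $\lambda(r)+\beta(\Ma)>n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) follows from Lemma \ref{exps}(1), Theorem \ref{criterion} and Definition \ref{beta}.

For (2), let $w_i$ represent the $i$th coordinate, and put $W_i=(P_i-w_i)/\pi^n\omega$. By Theorem \ref{criterion}, $v(\delta w_i)>n-\lambda(r)$ and $Y_{W_i}$ converges on $\DD_r$. The restriction of $Y_{W_i}$ to $H_r$ is a character. It extends to $\kappa_\infty$, so it agrees on $H_r$ with $\eta_{\phi}$ for some $\phi=\sum_kc_{ik}\phi_k$. Lemma \ref{exps}(3), applied to $W_i-\Omega_\phi$, gives
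\[
v\Big(P_i-\pi^n\sum_kc_{ik}P_k-w_i\Big)>n-\lambda(r).
\]
The matrix $1-\pi^n(c_{ik})$ lies in $GL_h(\OO_S)$. Applying its inverse to $(w_1,\dots,w_h)$ gives elements of $\Ma$ which satisfy \eqref{approx}.
\end{proof}

\begin{prop}\label{torsion}
If $\lambda(r)+\beta(\Ma)>n$, then every $z$ with $f^{(n)}(z)\in H_r$ is rational over $\Ma$.
\end{prop}

\begin{proof}
Take $w_i$ as in \eqref{approx} and write $\Omega_{\phi_i}=w_i/\omega+(P_i-w_i)/\omega$. By \eqref{almost} and linearity,
\[
v(\sigma*\Omega_\phi-\Omega_\phi)>n-\lambda(r)+\nu\qquad(\phi\in\kappa^\vee,\ \sigma\in G_\Ma).
\]
By \eqref{twist} this says $v(\Omega_{\phi_\sigma})+\lambda(r)>\nu$. So $\eta_{\phi_\sigma}$ is trivial on $H_r$, by Lemma \ref{exps}(1). Since $z$ is a torsion point, $\eta_\phi(\sigma^{-1}z\ominus_Fz)=\eta_{\phi_\sigma}(f^{(n)}(z))=1$ for every $\phi$. Hence $\sigma z=z$.
\end{proof}

\section{Deduction of the formulae}\label{sec5}

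\subsection{Approximation of the periods}
Let $S'\subset\Ma$ be a finite unramified extension of $S$. Let $F_0$ be a formal $\OO_S$-module of dimension one and height one over $\OO_{S'}$, for instance a Lubin--Tate module. Let $l_0$ be its logarithm and $e_0$ a generator of its Tate module. Define $\phi_0$, $\Omega_0$ and $P_0=\omega\Omega_0$ as for $F$. By Lemma \ref{valOmega}, $v(P_0)=-r_0$.

Put $\xi_t=\pi^{-t}e_0$. In this subsection and the next we assume that
\begin{equation}\label{assume}
t\geq n,\qquad \kappa_t\text{ and }\xi_t\text{ are rational over }\Ma .
\end{equation}
Choose $Q\in X\OO_{\Ma_0}[X]$ with $Q(T_d)=\xi_t$, and set
\[
B=\pi^t\,l_0'(\xi_t)\,T_d\,Q'(T_d).
\]

\begin{prop}\label{LT}
We have $v(\delta)>t-r_0$ and $v(BP_0/\Delta-1)>t-r_0$. In particular $B\neq0$.
\end{prop}

\begin{proof}
By Lubin--Tate theory, $S'(\xi_t)/S'$ is totally ramified with uniformizer $\xi_t$, and its different has valuation $t-r_0$. Let $E_t$ be the Eisenstein polynomial of $\xi_t$ over the maximal unramified subextension of $S'/\Qp$. Then $v(E_t'(\xi_t))\geq t-r_0$. Write $E_t(Q(X))=E(X)U(X)$. Comparing constant terms shows that $U(T_d)$ is a unit. Applying $\partial_j$ gives
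\[
E_t'(\xi_t)\,(\partial_jQ)(T_d)=b_j\,U(T_d).
\]
As $(\partial_jQ)(T_d)\in\mm$, the first inequality follows. The second is proved in \S\ref{appLT}.
\end{proof}

For the next lemma we use Theorem B of \cite{SW}. It says that the category of $p$-divisible groups over $\OO_\CC$ is equivalent to the category of pairs consisting of a finite free $\Zp$-module $\Lambda$ and a subspace of $\Lambda\otimes\CC(-1)$. The pair attached to a group is its Tate module together with its Lie algebra.

\begin{lemma}\label{interp}
There is a series $\Psi_i\in\OO_\Ma[[X]]$ with $\Psi_i(u)=[u^i]_{F_0}(\xi_t)$ for all $u\in\kappa_t$. Let $c_i\in\OO_\Ma^g$ be congruent modulo $\pi^t$ to its linear part. Then
\[
v(P_i-c_iP_0)\geq t-r_0,\qquad v(P_i)\geq-r_F\geq -r_0 .
\]
If $g=1$, one may take
\[
c_i=-\sum_{0\neq u\in\kappa_t}\frac{[u^i]_{F_0}(\xi_t)}{u\,l'(u)} .
\]
\end{lemma}

\begin{proof}
The Lie algebra of $F$ lies in the part of $\kappa\otimes\CC(-1)$ on which $S$ acts through the inclusion $S\subset\CC$. For $F_0$ the Lie algebra is all of that part. So the $\OO_S$-linear map which sends $e^i$ to $e_0$ and the other $e^k$ to $0$ comes from a homomorphism $\rho_i:F\to F_0$ over $\OO_\CC$. Then $\eta_{\phi_i}=\eta_{\phi_0}\circ\rho_i$, whence
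\[
P_i=P_0\,\rho_i'(0).
\]
This gives $v(P_i)\geq-r_0$. With Lemma \ref{valOmega} it gives the inequalities involving $r_F$.

The algebra $R=\OO_\Ma[[X]]/(f^{(t)})$ is finite free over $\OO_\Ma$, and $R[1/p]$ is the algebra of $\Ma$-valued functions on $\kappa_t$. The image of $\rho_i$ in $R\otimes\OO_\CC$ takes the values $[u^i]_{F_0}(\xi_t)\in\Ma$, so it lies in $R$. The series $\Psi_i$ are exactly the lifts of this element. Since $f^{(t)}$ has linear part $\pi^tX$, we get $c_i\equiv\rho_i'(0)\pmod{\pi^t}$. This proves the first inequality.

If $g=1$, Weierstrass division and partial fractions give
\[
\frac{\rho_i(X)}{f^{(t)}(X)}-\sum_{0\neq u\in\kappa_t}\frac{\rho_i(u)}{(f^{(t)})'(u)\,(X-u)}\in\OO_\CC[[X]].
\]
Now use $(f^{(t)})'(u)=\pi^tl'(u)$ and put $X=0$.
\end{proof}

\subsection{Main formulae}

\begin{thm}\label{main}
Let $d$ and $g$ be arbitrary, and assume \eqref{assume}. Then $\beta(\Ma)>t-r_F-r_0$. If moreover
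\begin{equation}\label{level}
t\geq n+r_F+r_0-\lambda(r),
\end{equation}
then
\begin{equation}\label{closed}
(\alpha,x)^i_{\Ma,n}\equiv\TT_{\Ma/S}\Big(\frac{J(\alpha)\ c_i\,l(x)}{\pi^t\,l_0'(\xi_t)\,T_d\,Q'(T_d)}\Big)\pmod{\pi^n}
\end{equation}
for every symbol $\alpha\in K_d(\Ma)$ and every $x\in\DD_r(\Ma)$. For $x\in\DD_r(\La)$ the left side equals $(N_{\Ma/\La}\alpha,x)^i_{\La,n}$.
\end{thm}

\begin{proof}
Put $w_i=\Delta c_i/B$. Then
\[
P_i-w_i=(P_i-c_iP_0)+c_iP_0\Big(1-\frac{\Delta}{BP_0}\Big).
\]
By Lemma \ref{interp}, the first term has valuation at least $t-r_0\geq0$, and $v(c_iP_0)\geq-r_F$. By Proposition \ref{LT}, the last factor has valuation greater than $t-r_0$. As $r_F>0$, we get $v(P_i-w_i)>t-r_F-r_0$. It follows that $v(w_i)\geq-r_F$, and so $v(\delta w_i)>t-r_F-r_0$ by Proposition \ref{LT}. This proves the bound on $\beta(\Ma)$. Under \eqref{level}, Theorem \ref{numerical}(1) applies to these $w_i$.
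\end{proof}

In the setting of \cite{Fl1} the assumption on $\xi_t$ costs nothing.

\begin{lemma}\label{det}
Let $g=1$, and suppose $F$ is defined over $\OO_K$, with $K\subset\La$ finite over $S$. Then $F_0$ can be chosen so that $\xi_t\in K(\kappa_t)$ for all $t$.
\end{lemma}

\begin{proof}
Tate modules of $p$-divisible groups are crystalline, so the character $\det_{\OO_S}\kappa$ of $G_K$ is crystalline. By the Hodge--Tate decomposition it has the same weights as a Lubin--Tate character of $S$, embedding by embedding. Their quotient is crystalline of weight zero, hence unramified. It extends to an unramified character of $G_{S'}$, where $S'$ is the maximal unramified subextension of $K/S$. Let $F_0$ be the corresponding unramified twist of the Lubin--Tate module. Its $\pi^t$-torsion is isomorphic to $\det\kappa_t$ as a $G_K$-module.
\end{proof}

\begin{coro}\label{sen}
Let $F$ be as in Lemma \ref{det}. Then \eqref{closed} holds with $\Ma=\La$ and $t=n$, for all $\alpha$ and all $x\in\La$ with $v(x)\geq r_F+1/(q-1)$.
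\end{coro}

\begin{proof}
Take $r=v(x)$, so that $\lambda(r)=r$.
\end{proof}

\begin{remark}
Let $F$ be as in Lemma \ref{det}. The $d$-dimensional derivation behind \eqref{closed} is $(a_1,\dots,a_d)\mapsto a_1\cdots a_d\,J(\alpha)\,c_i/B$, with values in $\Ma/\{y:v(\Delta y)>n-\lambda(r)\}$. It is a derivation over $\Zp$, whereas \cite{Fl1} uses derivations over $\OO_K$. Our necessary conditions apply all the more to the latter.

The explicit derivation is itself over $\OO_K$ as soon as the different $D_t$ of $K(\kappa_t)/K$ satisfies $v(D_t)\geq n+r_F-\lambda(r)$. Indeed, if $a\in\OO_K$ is expanded through a uniformizer of $K(\kappa_t)$, then all $\partial_ja$ lie in $D_t\mm_\Ma$, while $v(w_i)\geq-r_F$. By \cite{Fl1}, Propositions 4.1.4 and 4.1.5, $t-v(D_t)$ is bounded above, and is at most $r_F$ if $K/S$ is unramified. In the unramified case the condition therefore follows from \eqref{level}.
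\end{remark}

\subsection{The least level}

\begin{thm}\label{least}
Let $F$ be as in Lemma \ref{det}, and let $j\geq0$ be the least integer such that $\pi^j$ kills $H_r$.
\begin{enumerate}
\item Formula \eqref{closed} holds on $\DD_r(\Ma)$ if $\Ma\supset\La_t$ and $t\geq n+j+1$. The level $t=n+j$ suffices if $\lambda(r)+j\geq r_F+r_0$.
\item Let $d\geq2$. If every coordinate can be represented on $\DD_r(\La)$, then $\Ma$ contains all $z$ with $f^{(n)}(z)\in H_r$. In particular it contains a torsion point of exact order $\pi^{n+j}$.
\end{enumerate}
\end{thm}

\begin{proof}
Every $\eta_{\pi^j\phi}$ is trivial on $H_r$. Lemmas \ref{exps}(3) and \ref{valOmega} therefore give $\lambda(r)+j>r_F$. Since $r_0\leq1$, part (1) follows from Theorem \ref{main}. Part (2) follows from Theorem \ref{numerical}(2) and Proposition \ref{torsion}.
\end{proof}

\begin{coro}\label{unram}
Suppose in addition that $K/S$ is unramified and $d\geq2$. Put $e=e(\La/S)$ and $j=1+\lfloor\log_{q^h}(e/(q^h-1))\rfloor$. Every coordinate can be represented on $F(\mm_\La)$ if $\Ma\supset\La_{n+j+1}$, and this is impossible unless $\Ma\supset\La_{n+j}$. The field $\La_{n+j}$ suffices when
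\[
\frac{q^{hj}}e\geq\frac1{q^h-1}+\frac1{q-1}.
\]
\end{coro}

\begin{proof}
Here $r=1/e$. The Newton polygon of $f$ shows that points of exact order $\pi^k$ have valuation $1/(q^{h(k-1)}(q^h-1))$. So $H_r=\kappa_j$ and $r_F=1/(q^h-1)$. The torsion points are the zeros of $l$, all simple, which gives $\lambda(r)=q^{hj}/e-j$. Apply Theorem \ref{least}.
\end{proof}

\begin{remark}\label{both}
Both levels occur. Let $S=K=\Qp$, $F=\widehat{\mathbb G}_m$ and $p\geq3$. For $\La=\Qp(\zeta_{p^n})\{\{T_1\}\}$ we have $j=n$, and the least level is $2n$.

Now adjoin a $(p-1)$th root of $\zeta_{p^n}-1$ to $\La$. Then still $j=n$, but $\lambda(1/e)=p/(p-1)^2-n$. The field $\Ma=\La_{2n}$ is tamely ramified over $\Qp(\zeta_{p^{2n}})\{\{T_1\}\}$, so
\[
v(\delta)\leq v(b_d)=2n-\frac{1-p^{1-2n}}{p-1}.
\]
By \eqref{betaup},
\[
\lambda(1/e)+\beta(\Ma)\leq n+\frac1{p-1}\Big(\frac p{p-1}-2+p^{1-2n}\Big)<n .
\]
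So no derivation works at level $2n$, and the least level is $2n+1$.
\end{remark}

\begin{remark}\label{d1}
The converse statements fail for $d=1$. Keep $F=\widehat{\mathbb G}_m$ and $p\geq3$. Let $\La$ be totally and tamely ramified of degree greater than $p$ over $\Qp(\zeta_{p^n})$, so that $j>n$. Let $\Ma$ be obtained by adjoining the $p^n$th roots of all principal units of $\La$. This is a finite abelian extension of exponent $p^n$, and $w=0$ represents the pairing on $F(\mm_\La)$. But $\La_{n+j}/\La$ is cyclic of degree $p^j$, so it is not contained in $\Ma$. By Proposition \ref{torsion}, $\lambda(1/e)+\beta(\Ma)\leq n$.
\end{remark}

\section{Appendix}

\subsection{Proof of Proposition \ref{AH}}\label{appAH}
By norm compatibility and the projection formula we may assume $\Ma=\Qa$. For $y\in\Qa$ and large $k$ put
\[
\ell(y)=p^{-k}\log\chi\big(\Upsilon_\Qa\{T_1,\dots,T_{d-1},\exp(p^ky)\}\big).
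\]
The map $\ell$ is additive and bounded on $\OO_\Qa$.

Let $\varphi$ be the endomorphism $T_j\mapsto T_j^p$ of $\Qa$, and let $\vartheta(\sum y_kT^k)=\sum y_{pk}T^k$. Then $\Tr_{\Qa/\varphi\Qa}=p^{d-1}\varphi\vartheta$. Take the norm of $\{T_1^p,\dots,T_{d-1}^p,\exp(p^ky)\}$ from $\Qa$ to $\varphi\Qa$, and transport the result back along $\varphi$. This gives $p^{d-1}\ell(y)=\ell(p^{d-1}\vartheta y)$. So $\ell$ vanishes on $(\vartheta-1)\Qa$.

We claim that every $y\in\OO_\Qa$ with constant term $0$ lies in $(\vartheta-1)\OO_\Qa$. Since $\vartheta$ preserves the constant term and $\OO_\Qa$ is complete, it is enough to prove this modulo $p$. There write $y=y_-+y_0+y_+$, according to the sign of the exponent of $T_{d-1}$. Then
\[
y_+=(\vartheta-1)\sum_{k\geq1}\varphi^ky_+,\qquad y_-=-(\vartheta-1)\sum_{k\geq0}\vartheta^ky_- .
\]
The first sum converges and the second is finite. The term $y_0$ is handled by induction on $d$. This proves the claim, so $\ell$ factors through the constant term.

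Finally let $y\in p^2\Zp$. Let $\chi_{ur}:G_{\Qp}\to\Zp$ be the unramified character with value $1$ on Frobenius. Classical local class field theory gives $\chi(\Upsilon_{\Qp}(u))=u^{-1}$ for units $u$. Hence
\[
\log\chi\cup\ku{\exp y}=-y\,\chi_{ur}\cup\ku p\quad\text{in }H^2(\Qp,\Zp(1)).
\]
Restrict to $\Qa$ and multiply by the classes $\ku{T_j}$, $j<d$. By \eqref{kato},
\[
\ell(y)=-y\,\chi_{ur}\big(\Upsilon_\Qa\{T_1,\dots,T_{d-1},p\}\big)=-y .
\]
This completes the proof.\qed

\subsection{Proof of Lemma \ref{rigid}}\label{appRigid}
It suffices to treat $k=1$. Indeed, once $G_1=G^{1/p}$ is known to converge, it is congruent to $1$ modulo $\mm_\Na$. Its values on $\OO_\La^g$ are $p^{k-1}$th powers because $\mu_{p^k}\subset\Na$, and we conclude by induction.

\emph{Step 1: test points.} Let $U_1,\dots,U_{d-1}$ be the first $d-1$ local uniformizers of $\La$. Let $\La^{(s)}$ be obtained by adjoining compatible $p^s$th roots of them, and put $\Na^{(s)}=\Na\La^{(s)}$. The union $\La^{(\infty)}$ is henselian and discretely valued, with perfect residue field. So $[\Na^{(\infty)}:\La^{(\infty)}]=e_1f_1$, the product of the ramification index and the residue degree. For large $s$ the extension $\Na^{(s)}/\La^{(s)}$ has degree $e_1f_1$, ramification index $e_1$, and separable residue degree at least $f_1$. Its residue extension is then separable. Hence the residue of $u=U_{d-1}^{-1/p^s}$ is not a $p$th power in the residue field of $\Na^{(s)}$.

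Replace $\Na$ by $\Na^{(s)}$ and $G$ by $G(X_1^{p^s},\dots,X_g^{p^s})$. This does not affect the convergence of $G^{1/p}$. Let $\mathsf k$ be the residue field of $\Na$ and $v_{\mathsf k}$ its discrete valuation. We now have a unit $u$ such that $\bar u\notin\mathsf k^p$ and $v_{\mathsf k}(\bar u)<0$, and such that
\[
G(u^{a_1},\dots,u^{a_g})\in\Na^{\times p}\qquad\text{for all }a\in\Z^g.
\]

\emph{Step 2: a normal form.} Suppose that $G$ is not a $p$th power in $\Na\langle X\rangle$. Let $\Pi$ be a prime element of $\Na$, and let $i_0$ be the $\Pi$-adic order of $(\zeta_p-1)^p$. Multiply $G$ by the $p$th power of a series which has constant term $1$ and is congruent to $1$ modulo $\Pi$, so as to maximize the order $i$ of $G-1$. We have $i\leq i_0$, since otherwise the binomial series gives a $p$th root. Write $G=1+\Pi^iA$, using $(\zeta_p-1)^p$ in place of $\Pi^i$ if $i=i_0$. Then $\bar A\in\mathsf k[X]$ is nonzero and has no constant term.

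Put $y_a=\bar A(\bar u^{a_1},\dots,\bar u^{a_g})$. Modulo higher powers of $\Pi$ we have the usual congruences
\begin{align*}
(1+\Pi^{i/p}Z)^p&\equiv1+\Pi^iZ^p\qquad(p\mid i,\ i<i_0),\\
(1+(\zeta_p-1)Z)^p&\equiv1+(\zeta_p-1)^p(Z^p-Z).
\end{align*}
They show that one of the following holds for all $a$:
\begin{enumerate}
\item[(i)] $p\nmid i$ and $y_a=0$;
\item[(ii)] $p\mid i$, $i<i_0$, and $y_a\in\mathsf k^p$;
\item[(iii)] $i=i_0$ and $y_a=z_a^p-z_a$ for some $z_a\in\mathsf k$.
\end{enumerate}
Case (i) is impossible, since $\bar u$ has infinite order. In case (ii) the congruences allow us to delete from $\bar A$ any term of the form $Z^p$, with $Z$ a monomial. In case (iii) they allow us to replace such a term by $Z$. The process terminates, and $\bar A$ stays nonzero because $i$ is maximal. So we may assume that no term of $\bar A$ is a $p$th power.

\emph{Step 3: the contradiction.} Let $cX^b$ be the lexicographically largest term of $\bar A$. There is $a^0\in\Z^g$ with $c\bar u^{a^0\cdot b}\notin\mathsf k^p$. Indeed, if $c\notin\mathsf k^p$ take $a^0=0$. Otherwise $b\not\equiv0\pmod p$, and we take $a^0\cdot b$ prime to $p$.

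Write $\mathsf k=\mathbb F'((s_1))\cdots((s_{d-1}))$. The derivations $s_j\,\partial/\partial s_j$ do not decrease $v_{\mathsf k}$, and their common kernel is $\mathsf k^p$. Let $D$ be one of them which does not kill $c\bar u^{a^0\cdot b}$. Let $a=a^0+p(R^g,\dots,R^2,R)$ with $R\to\infty$. The term $cX^b$ then dominates in both $y_a$ and $Dy_a$. So $v_{\mathsf k}(y_a)$ and $v_{\mathsf k}(Dy_a)$ both equal $(a\cdot b)\,v_{\mathsf k}(\bar u)+O(1)$, which tends to $-\infty$.

In particular $Dy_a\neq0$, which excludes (ii). In case (iii) we have $Dy_a=-Dz_a$, so
\[
v_{\mathsf k}(Dy_a)\geq v_{\mathsf k}(z_a)=v_{\mathsf k}(y_a)/p .
\]
This is false for large $R$.\qed

\subsection{End of the proof of Proposition \ref{LT}}\label{appLT}
We use Fontaine's integration of invariant differentials and its compatibility with Cartier duality \cite{Fo}. We give the argument because the normalization and the strict inequality both matter.

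Extend $s$ to the unique ring homomorphism $\overline\Ma\to\mathbb A[1/p]$ lifting the inclusion in $\CC$. For $y\in\OO_{\overline\Ma}$, choose a lift $\hat y\in\mathbb A$ and write $\hat y-s(y)=(Dy)\,\iota$. This defines a derivation
\[
D:\OO_{\overline\Ma}\to\CC/\omega\OO_\CC .
\]
The lift $[\epsilon^{1/p^k}]$ shows that $D\log\zeta(p^{-k})=p^{-k}$. The different of $S'$ kills $D(\OO_{S'})$, so $D$ becomes $\OO_{S'}$-linear modulo $s_0\omega\OO_\CC$.

If $y\in\mm$, we can take $\hat y$ in the ideal $\bigcup[x]\mathbb A$, where $x$ runs over the maximal ideal of $\OO_\CC^\flat$. This ideal meets $I$ in $\mm I$. So we obtain a refinement $D^+y\in\CC/\omega\mm$, which is additive and satisfies $D^+(ay)=aD^+y+yDa$. Modulo $s_0\omega\mm$ it obeys the chain rule for polynomials over $\OO_{S'}$ without constant term. The rule extends to power series, because on each finite extension of $\Ma$ the map $D^+$ is killed by a power of $p$.

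It follows that $u\mapsto l_0'(u)D^+u$ is an $\OO_S$-linear map from the torsion of $F_0$ to $\CC/s_0\omega\mm$. Hence there is $\tau\in s_0\omega\mm$ with
\begin{equation}\label{tau}
l_0'(ce_0)\,D^+(ce_0)\equiv c\,\tau\pmod{s_0\omega\mm}\qquad(c\in S),
\end{equation}
where $ce_0$ denotes the corresponding torsion point.

We claim that $\Omega_0\tau=s_0$. Let $\Gamma=F_0[p^k]$, let $\Gamma'$ be its Cartier dual, and regard $\phi_0$ as a point of $\Gamma'$. Evaluating at a point and applying $D$ gives a linear form on invariant differentials, with values in $\CC/s_0\omega\OO_\CC$. Denote it by $D_u$ for a point $u$ of $\Gamma$, and by $D_{\phi_0}$ for $\phi_0$. The chain rule for the pairing $\Gamma\times\Gamma'\to\mathbb G_m$ reads
\[
D\log\eta_{\phi_0}(u)=D_u\big(\phi_0^*\,dZ/Z\big)+D_{\phi_0}\big(u^*\,dZ/Z\big).
\]
The first term on the right is $\Omega_0\,l_0'(u)\,Du$.

Write $m(X)/(X-c_0)=\sum m_aX^a$. By the Hodge--Tate decomposition \cite{Ta}, this is the characteristic polynomial of $c_0$ on the cotangent space of the dual of $F_0$. Take $u=p^{-k}c_0^ae_0$, multiply by $m_a$, and sum over $a$. The second terms cancel by the Cayley--Hamilton theorem. Euler's formula gives $\sum m_a\Tr_{S/\Qp}(s_0c_0^a)=1$, and $\sum m_ac_0^a=1/s_0$. We obtain
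\[
p^{-k}\equiv p^{-k}\,\Omega_0\tau/s_0\pmod{s_0\omega\OO_\CC}.
\]
Letting $k\to\infty$ proves the claim.

Finally, write $[T_d^\flat]=s(T_d)(1+\gamma\iota)$. Taylor's formula applied to $\widetilde E$ gives $\omega=b_d\gamma$. Since $Q(0)=0$, we may compute $D^+\xi_t$ with the lift $\widetilde Q$, which gives $D^+\xi_t=T_dQ'(T_d)\,\omega/b_d$. Now \eqref{tau}, with $c=\pi^{-t}$, becomes
\[
B\,\omega/b_d\equiv\tau\pmod{\pi^ts_0\omega\mm}.
\]
Dividing by $\tau=s_0/\Omega_0$ gives $BP_0/\Delta\equiv1\pmod{\pi^tP_0\mm}$. Since $v(P_0)=-r_0$, this is the required inequality.\qed

\end{document}
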